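\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\newtheorem{lem}{Lemma}[section]
\newtheorem{thm}[lem]{Theorem}
\newtheorem{prop}[lem]{Proposition}
\newtheorem{cor}[lem]{Corollary}
\newtheorem{Def}[lem]{Definition}
\numberwithin{equation}{section}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\LL}{\mathcal{L}}
\newcommand{\her}{\mathrm{her}}
\newcommand{\sym}{\mathrm{sym}}
\newcommand{\alt}{\mathrm{alt}}
\newcommand{\tr}{\mathrm{tr}}

\begin{document}
\title{{\sf The maximum likelihood degree of\\
block Hankel and block Toeplitz matrices}}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Let $\LL$ be a space of block Hankel matrices whose $m\times m$ blocks
are symmetric, Hermitian, or alternately symmetric and skew-symmetric.
The last case is equivalent to that of symmetric block Toeplitz
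matrices. We determine the maximum likelihood degree of $\LL$ for every
$m$ and every matrix size. It is the number of certain lattice walks,
and for scalar Hankel matrices it reduces to the Catalan number found by
Micha{\l}ek, Sturmfels, Uhler and Zwiernik. As a consequence we obtain
the algebraic degree of the analytic center for the Gram spectrahedron
of a general matrix polynomial, and for the Kalman--Yakubovich--Popov
inequality of a general linear system. The proof identifies $\LL$ with a
Schubert cell in an affine flag variety.
\end{abstract}

\section{Introduction}

Let $\LL$ be a linear space of square matrices that contains an
invertible matrix. For a general matrix $S$, the function
$$K\longmapsto \log\det K-\tr(SK)$$
has finitely many complex critical points on $\LL$. Their number is the
\textit{maximum likelihood degree} of $\LL$, introduced for Gaussian
models by Sturmfels and Uhler \cite{SU}. The same number counts the
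critical points of $\log\det$ on the affine space $S+\LL^\perp$. It is
therefore also the algebraic degree of the \textit{analytic center} of
the spectrahedron in that affine space. In this paper $\LL$ consists of
block Hankel matrices with blocks of size $m$, in one of three symmetry
types. Our main result (Theorem \ref{main}) expresses its maximum
likelihood degree, without cancellation, as a number of lattice walks.

For $m=1$, Micha{\l}ek, Sturmfels, Uhler and Zwiernik \cite{MSUZ} showed
that the inverses of Hankel matrices sweep out a Grassmannian of lines,
and that the maximum likelihood degree is a Catalan number. The gradient
map of the scalar Hankel determinant has also been studied by algebraic
methods \cite{MS}. For a \textit{general} linear space of symmetric
matrices the degree was computed in \cite{MMMSV}, and for an arbitrary
one it can be written in terms of Segre classes \cite{AGKMS}. To our
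knowledge, the degree for block Hankel matrices had not been determined
for any $m\geq2$.

The block case arises in several subjects. Its spectrahedra include the
Gram spectrahedra of matrix polynomials in one variable \cite{CPSV}, and
the solution sets of the Kalman--Yakubovich--Popov inequality. The
analytic center of the latter was studied by Genin, Nesterov and Van
Dooren \cite{GNV} and in \cite{BMNV}. Block Toeplitz concentration
matrices are used as models for multivariate time series \cite{HVBL}.
Corollary \ref{appl} gives the degree in each of these problems.

The paper is arranged as follows. Section \ref{Pre} defines the three
spaces of matrices and the walks. In Section \ref{Cells} we collect what
we need about Schubert cells of Kac--Moody groups. Section \ref{Char}
contains the central step, a recurrence relation (\ref{Rec}) for
characteristic classes at the torus fixed point of a cell. It yields the
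degree of the gradient map for a class of generalized minors (Theorem
\ref{minor}). In Section \ref{Loop} we show that block Hankel
determinants belong to this class. The degree formula and its
applications follow in Section \ref{Main}. Section \ref{Small} gives
closed forms for small blocks; for symmetric blocks of size two the
degree is the dimension of a space of $SO_5$-invariants. In the Appendix
(Section \ref{App}) we find the exponential rate of growth for every
fixed $m$.

Several ingredients come from earlier work. The link between gradient
maps and Euler characteristics is due to Dimca and Papadima \cite{DP},
Aluffi \cite{Al} and Huh \cite{Hu}. For groups of finite type, the
relation (\ref{Rec}) is a specialization of the recursion of Aluffi and
Mihalcea \cite{AM}, and its solution is a specialization of the
restriction formula of Su \cite{Su} (see \cite{AMSS}). We need the affine
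case, and we give a direct proof along the lines of Deodhar's
decomposition \cite{De}. The elementary move of our walks has the same
form as the length update in the Berlekamp--Massey algorithm \cite{Mas}.

\section{Preliminaries}\label{Pre}

\subsection{Three spaces of matrices}
Fix integers $m\geq1$ and $n\geq0$. Let $d_1,\ldots,d_m$ be the
nonnegative integers determined by
\begin{equation}\label{bal}
d_1+\cdots+d_m=n,\qquad d_1\geq\cdots\geq d_m\geq d_1-1.
\end{equation}
We consider complex matrices of size $n+m$, with rows and columns indexed
by the pairs $(i,p)$ such that $1\leq i\leq m$ and $0\leq p\leq d_i$.

Let $\LL^\her$ be the space of matrices whose entry in row $(i,p)$ and
column $(j,q)$ has the form $h_{i,j,p+q+1}$. Let $\LL^\sym$ be the
subspace of symmetric matrices. Let $\LL^\alt$ be the space of symmetric
matrices with entries of the form $(-1)^p\,h_{i,j,p+q+1}$. Thus
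$$h_{jik}=h_{ijk}\ \text{ on }\LL^\sym,\qquad
h_{jik}=(-1)^{k-1}h_{ijk}\ \text{ on }\LL^\alt.$$
Up to the signs of the rows, these are the leading principal submatrices
of size $n+m$ of infinite block Hankel matrices. When $n=md$ they have
$d+1$ block rows. The space $\LL^\her$ is the complexification of the
space of Hermitian block Hankel matrices.

We write $\LL$ for any one of the three spaces, and $\delta=\delta(m,n)$
for its maximum likelihood degree, adding the type as a superscript when
necessary. The functions $h_{ijk}$ with $(i,j,k)\in I$ are coordinates on
$\LL$, where $I$ is the set of triples with $1\leq k\leq d_i+d_j+1$ that
satisfy
\begin{center}
\begin{tabular}{ll}
type $\her$: & no further condition;\\
type $\sym$: & $i\leq j$;\\
type $\alt$: & $i\leq j$, and $k$ is odd if $i=j$.
\end{tabular}
\end{center}
Put $M=|I|=\dim\LL$. We order $I$ first by $k$, then by $i$, then by $j$.

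\subsection{Polar degrees}
Let $f$ be a nonconstant homogeneous polynomial in $M$ variables. Denote
by $\mu_0(f),\ldots,\mu_{M-1}(f)$ the projective degrees of its gradient
map $\PP^{M-1}\dashrightarrow\PP^{M-1}$. The last of them is the number
of points in a general fiber. It is called the \textit{polar degree} of
$f$.

Orthogonal complements are taken for the trace form, among all matrices
in type $\her$ and among symmetric matrices in the other two types.

\begin{lem}\label{ML}
The number $\delta$ is the polar degree of $\det|_\LL$. It is also the
number of critical points of $\log\det$ on $S+\LL^\perp$ for general $S$.
\end{lem}
\textit{Proof.} Put $f=\det|_\LL$. By definition, $\delta$ is the
cardinality of a general fiber of $d\log f:\LL\dashrightarrow\LL^*$. This
map is homogeneous of degree $-1$, so its general fiber projects
bijectively onto a general fiber of the gradient map. The critical
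equations read $K\in\LL$ and $K^{-1}\in S+\LL^\perp$. They say exactly
that $K^{-1}$ is a critical point of $\log\det$ on $S+\LL^\perp$.
$\square$

\subsection{Admissible subsets}\label{Adm}
In type $\her$, let $E$ be the space of points
$(y_1,\ldots,y_m,y_1',\ldots,y_m')\in\R^{2m}$ with $\sum y_i=\sum y_i'$.
In the other types let $E=\R^m$, and let $y_i'$ be another name for
$y_i$. For $a=(i,j,k)\in I$ put
$$\beta_a=k-y_i-y_j'.$$
The orthogonal reflection $\sigma_a$ in the hyperplane $\beta_a=0$ is
$$(y_i,\,y_j')\longmapsto(k-y_j',\;k-y_i),$$
the other coordinates being unchanged. Let $\nu\in E$ be the point with
$y_i=y_i'=d_i+1$ for all $i$.

A subset $J\subset I$ defines a walk in $E$. Start at the origin, run
through the elements $a\in I$ in order, and apply $\sigma_a$ to the
current point whenever $a\in J$.

\begin{Def}
The subset $J$ is \emph{complete} if its walk ends at $\nu$. A complete
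subset is \emph{admissible} if for every $a\in I$, whether in $J$ or not,
the function $\beta_a$ is nonzero at the current point when $a$ is
reached.
\end{Def}

For example, take type $\alt$ with $m=n=2$. Then $\nu=(2,2)$ and
$$I=(111,\ 121,\ 221,\ 122,\ 113,\ 123,\ 223).$$
There are three admissible subsets. We list them with their walks:
$$
\begin{array}{ll}
\{122\}: & (0,0)\to(2,2),\\
\{221,122,113\}: & (0,0)\to(0,1)\to(1,2)\to(2,2),\\
\{121,221,122,113,123\}: & (0,0)\to(1,1)\to(1,0)\to(2,1)\to(1,1)\to(2,2).
\end{array}
$$

Call $a,b\in I$ \textit{linked} if $\beta_a$ and $\beta_b$ involve a
common coordinate. If $a$ and $b$ are not linked, then $\sigma_a$ and
$\sigma_b$ commute, $\sigma_a$ preserves $\beta_b$, and $\sigma_b$
preserves $\beta_a$. Two total orders on $I$ that agree on linked pairs
are connected by exchanges of adjacent unlinked elements. Hence we have
the following.

\begin{lem}\label{order}
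The complete subsets and the admissible subsets are unchanged if the
order on $I$ is replaced by one that agrees with it on linked pairs.
\end{lem}

\section{Schubert cells and generalized minors}\label{Cells}

Our reference for this section is Kumar's book \cite{Ku}, Chapters V--VII.

\subsection{Cells and opposite cells}
Let $G$ be the group of a symmetrizable Kac--Moody algebra $\mathfrak g$.
Let $B$ be its Borel subgroup, $T$ its maximal torus, $U^-$ its negative
unipotent subgroup, and $W$ its Weyl group. In the flag variety $G/B$ put
$$C_w=BwB/B,\qquad X^v=U^-vB/B\qquad(v,w\in W).$$
We shall use three standard facts.

(F1) The sets $X^v$ are locally closed and $T$-stable, and they partition
$G/B$. The closure of $C_w$ meets $X^v$ only if $v\leq w$.

(F2) Let $s$ be a simple reflection, with minimal parabolic subgroup
$P_s$. Every fiber of $G/B\to G/P_s$ is a $U^-$-translate of a line
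$vP_s/B$ with $v<vs$. One point of this fiber lies in $X^{vs}$, and all
its other points lie in $X^v$.

(F3) The set $\Omega_w=wU^-B/B$ is an open neighborhood of $C_w$, and the
action map $(U^-\cap wU^-w^{-1})\times C_w\to\Omega_w$ is an isomorphism
(\cite{KL}, Lemma A.4, in finite type; \cite{Ku}, \S7.3). The second
projection is a $T$-equivariant retraction $\Omega_w\to C_w$ that sends
$\Omega_w\cap X^v$ into $X^v$ for every $v$.

\subsection{Graded elements}\label{Graded}
Fix a reduced expression $w=s_1\cdots s_M$, where the $s_j$ are simple
reflections, not necessarily distinct. Let $\alpha_j$ be the simple root
of $s_j$. Put $w_j=s_1\cdots s_j$ and $\beta_j=w_{j-1}\alpha_j$. Let
$\sigma_j=w_jw_{j-1}^{-1}$ be the reflection in $\beta_j$, and let
$\xi_j$ be a root vector for $\beta_j$. The map
$$(z_1,\ldots,z_j)\longmapsto\exp(z_1\xi_1)\cdots\exp(z_j\xi_j)\,w_jB$$
identifies $\C^j$ with $C_{w_j}$, and the origin with the torus fixed
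point of this cell. Let $\varphi_{j,v}$ be the indicator function of
$C_{w_j}\cap X^v$ on $\C^j$.

We call $w$ \textit{graded} if some one-parameter subgroup of $T$ has the
same positive pairing with all of $\beta_1,\ldots,\beta_M$. This subgroup
acts on each $\C^j$ through the scalars. The functions $\varphi_{j,v}$
are then invariant under scaling.

Let $\Lambda$ be a dominant integral weight with $w\Lambda\neq\Lambda$.
In the integrable module of highest weight $\Lambda$, choose nonzero
vectors $\pmb v_\Lambda$ and $\pmb v_{w\Lambda}$ of the indicated weights.
The \textit{generalized minor} $f_{w,\Lambda}(z_1,\ldots,z_M)$ is the
coefficient of $\pmb v_\Lambda$ in
$$\exp(z_1\xi_1)\cdots\exp(z_M\xi_M)\,\pmb v_{w\Lambda}.$$
It is nonzero at a point of $C_w\cap X^v$ exactly when $v\Lambda=\Lambda$.
It vanishes at the origin, but not identically, since the base point lies
in the closure of $C_w$. If $w$ is graded, it is homogeneous.

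\section{Characteristic classes}\label{Char}

\subsection{Classes of cones}
For a constructible function $\varphi$ on a smooth projective variety
$Y$, let $c_*(\varphi)\in H^*(Y)$ be its Chern--Schwartz--MacPherson
class \cite{Mac}. The map $c_*$ is additive and commutes with
push-forward, where functions are pushed forward by taking weighted Euler
characteristics of fibers. We quote two further results.

(C1) (Sch\"urmann \cite{Sc}.) Let $D\subset Y$ be a smooth divisor that
is non-characteristic for $\varphi$; that is, no nonzero conormal vector
of $D$ lies in the support of the characteristic cycle of $\varphi$. Then
$$c_*(\varphi)|_D=(1+[D]|_D)\;c_*(\varphi|_D).$$

(C2) (Aluffi \cite{Al}; see also \cite{Hu}.) Let $f$ be a nonconstant
homogeneous polynomial in $M$ variables, and let $H$ be the hyperplane
class of $\PP^{M-1}$. Then
$$c_*(1_{\{f\neq0\}})=\sum_{i=0}^{M-1}\mu_i(f)\,(-H)^i(1+H)^{M-1-i}.$$

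Now let $\varphi$ be a constructible function on $\C^j$ that is invariant
under scaling. It induces a function on $\PP^{j-1}$, whose class is
$\gamma_\varphi(H)$ for a unique polynomial $\gamma_\varphi$ of degree
less than $j$. For $j=0$ we take $\gamma_\varphi=0$. Define
$$c(\varphi)=\gamma_\varphi(t)+\varphi(0)\,t^j\in\Z[t].$$

\textbf{Remark.} By a result of Weber \cite{We}, $c(\varphi)$ is the
restriction to the origin of the $\C^\times$-equivariant class of
$\varphi$. This explains the definition, but the proofs below use only
(C1) and (C2).

\subsection{Adding one coordinate}
Let $\Phi$ be a constructible function on $\C^{j-1}\times\PP^1$ that is
invariant under $(z,\zeta)\mapsto(\lambda z,\lambda\zeta)$ for
$\lambda\in\C^\times$. Write $\Phi_0$ for its restriction to
$\C^j=\C^{j-1}\times\C$. On $\C^{j-1}$ we have the function
$\Phi_\infty=\Phi(\,\cdot\,,\infty)$ and the push-forward $\bar\Phi$ of
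$\Phi$.

\begin{lem}\label{step}
Assume the following.

{\rm(a)} $\Phi(0,1)=\Phi(0,\infty)$.

{\rm(b)} On an invariant open neighborhood of $\C^{j-1}\times\{\infty\}$
there is an equivariant morphism $r$ to $\C^{j-1}$ with $r(z,\infty)=z$
and $\Phi=\Phi_\infty\circ r$.

\noindent Then $c(\Phi_0)=t\,c(\bar\Phi)+(1-t)\,c(\Phi_\infty)$.
\end{lem}
\textit{Proof.} Since $\C^\times$ has Euler characteristic zero, we have
$\bar\Phi(0)=\Phi_0(0)+\Phi_\infty(0)$. In view of this and of (a), the
assertion is equivalent to
\begin{equation}\label{gam}
\gamma_{\Phi_0}=t\,\gamma_{\bar\Phi}+(1-t)\,\gamma_{\Phi_\infty}
+\Phi(0,1)\,t^{j-1}.
\end{equation}
For $j=1$ both sides equal $\Phi(0,1)$. Let $j\geq2$, and consider
$$Y=\bigl((\C^{j-1}\setminus0)\times\PP^1\bigr)/\C^\times.$$
There is a $\PP^1$-bundle $p:Y\to\PP^{j-2}$, and a map $b:Y\to\PP^{j-1}$
which is the blow-up of $o=[0:\cdots:0:1]$. The exceptional divisor $D$
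is the section $\zeta=\infty$. Let $h$ and $H$ be the pull-backs of the
hyperplane classes under $p$ and $b$. Then $[D]=H-h$ and $H|_D=0$, so
$[D]|_D=-h$.

The function $\Phi$ descends to $Y$. We can write uniquely
$$c_*(\Phi)=P(h)+H\,Q(h),$$
where $P$ and $Q$ have degree at most $j-2$. Pushing forward by $p$ gives
$Q=\gamma_{\bar\Phi}$.

On the open set where $z\neq0$ and $r\neq0$, the map $r$ descends to a
retraction of a neighborhood of $D$ onto $D$. This retraction is a
submersion along $D$, and $\Phi$ is a pull-back under it. Hence, over
$D$, all covectors in the characteristic cycle of $\Phi$ vanish on the
fibers of the retraction. These fibers are transverse to $D$, so $D$ is
non-characteristic. By (C1), $P$ is congruent to
$(1-t)\gamma_{\Phi_\infty}$ modulo $t^{j-1}$. The coefficient of
$t^{j-2}$ in $\gamma_{\Phi_\infty}$ is the weighted Euler characteristic
$\chi$ of $\Phi|_D$. Therefore
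$$P=(1-t)\,\gamma_{\Phi_\infty}+\chi\,t^{j-1}.$$

Finally we push forward by $b$. For $i\leq j-2$ we have $b_*(h^i)=H^i$
and $b_*(Hh^i)=H^{i+1}$. On $\PP^{j-1}$ we have
$b_*\Phi=\Phi_0+(\chi-\Phi(0,1))\,1_{o}$. Thus
$$\gamma_{\Phi_0}+(\chi-\Phi(0,1))\,t^{j-1}=P+tQ,$$
which is (\ref{gam}). $\square$

\subsection{The recurrence relation}
We return to the notation of \S\ref{Graded}.

\begin{prop}\label{rec}
Let $w$ be graded. For $1\leq j\leq M$ and $v\in W$ we have
\begin{equation}\label{Rec}
c(\varphi_{j,v})=c(\varphi_{j-1,v})+t\;c(\varphi_{j-1,vs_j}).
\end{equation}
Consequently, in the group ring of $W$ over $\Z[t]$,
\begin{equation}\label{prod}
\sum_{v\in W}c(\varphi_{M,v})\,v=(1+ts_1)(1+ts_2)\cdots(1+ts_M).
\end{equation}
\end{prop}
\textit{Proof.} Put $s=s_j$, and define
$\Psi:\C^{j-1}\times P_s/B\to G/B$ by
$$\Psi(z,gB)=\exp(z_1\xi_1)\cdots\exp(z_{j-1}\xi_{j-1})\,\dot w_{j-1}\,gB,$$
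where $\dot w_{j-1}\in G$ represents $w_{j-1}$. For a suitable coordinate
$\zeta$ on $P_s/B\cong\PP^1$, with $\zeta=\infty$ at the base point, $\Psi$
restricts to our parametrization of $C_{w_j}$ on $\zeta\neq\infty$, and to
that of $C_{w_{j-1}}$ on $\zeta=\infty$. Let $\Phi$ be the indicator
function of $\Psi^{-1}(X^v)$. It is invariant under scaling, and
$\Phi_0=\varphi_{j,v}$ and $\Phi_\infty=\varphi_{j-1,v}$.

Each line $\Psi(\{z\}\times\PP^1)$ is a fiber of $G/B\to G/P_s$. By (F2)
it meets $X^v$ if and only if $\Psi(z,\infty)\in X^v\cup X^{vs}$. In that
case the intersection is a point or an affine line, and has Euler
characteristic one. Hence
$$\bar\Phi=\varphi_{j-1,v}+\varphi_{j-1,vs}.$$

The line over $z=0$ is $w_{j-1}P_s/B$. As $w_{j-1}<w_j$, all its points
other than $\zeta=0$ lie in $X^{w_{j-1}}$. This gives condition (a) of
Lemma \ref{step}. For condition (b), take the neighborhood
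$\Psi^{-1}(\Omega_{w_{j-1}})$ and compose $\Psi$ with the retraction in
(F3). The lemma now gives (\ref{Rec}). Since $c(\varphi_{0,v})$ is $1$
for $v=1$ and $0$ otherwise, (\ref{prod}) follows. $\square$

\subsection{Polar degrees of generalized minors}
For $J\subset\{1,\ldots,M\}$ define weights $\eta_0,\ldots,\eta_M$ by
$\eta_0=\Lambda$ and
$$\eta_j=\sigma_j\eta_{j-1}\quad(j\in J),\qquad
\eta_j=\eta_{j-1}\quad(j\notin J).$$
As in \S\ref{Adm}, call $J$ complete if $\eta_M=w\Lambda$. Call it
admissible if in addition $\sigma_j\eta_{j-1}\neq\eta_{j-1}$ for all
$1\leq j\leq M$.

\begin{thm}\label{minor}
Let $w$ be graded, and let $f=f_{w,\Lambda}$. Then
\begin{equation}\label{all}
\sum_{i=0}^{M-1}\mu_i(f)\,(-t)^i(1+t)^{M-1-i}
=\sum_{J\ \mathrm{complete}}t^{\,M-|J|}.
\end{equation}
The polar degree of $f$ is the number of admissible subsets.
\end{thm}
\textit{Proof.} The indicator function of $\{f\neq0\}$ is the sum of the
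$\varphi_{M,v}$ with $v\Lambda=\Lambda$, and it vanishes at the origin.
By (C2) and (\ref{prod}), the left side of (\ref{all}) counts the subwords
of $s_1\cdots s_M$ whose product fixes $\Lambda$, with a factor $t$ for
each letter that is kept.

Let $J$ be the set of omitted positions, and put
$\lambda_j=w_j^{-1}\eta_j$. Then $\lambda_j=\lambda_{j-1}$ for $j\in J$,
and $\lambda_j=s_j\lambda_{j-1}$ for $j\notin J$. So
$\lambda_M=v^{-1}\Lambda$, where $v$ is the product of the subword. Thus
$v$ fixes $\Lambda$ exactly when $J$ is complete. This proves (\ref{all}).

Now put $t=-1$. We find that $\mu_{M-1}(f)$ is the coefficient of
$[\Lambda]$ in
$$(1-s_M)\cdots(1-s_1)\,[\Lambda],$$
computed in the free abelian group on the orbit $W\Lambda$. Expand this
product starting from the right, and discard a term as soon as it meets a
factor $1-s_j$ with $s_j\lambda_{j-1}=\lambda_{j-1}$. The remaining terms
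equal to $\pm[\Lambda]$ correspond to the admissible subsets $J$, and
their signs are $(-1)^{M-|J|}$. For $\lambda\in W\Lambda$, let
$\ell(\lambda)$ be the least length of an element that sends $\Lambda$ to
$\lambda$. A simple reflection that moves $\lambda$ changes
$\ell(\lambda)$ by $\pm1$. As $\lambda_M=\lambda_0$, the number $M-|J|$
is even. $\square$

\section{Loop algebras and Hankel determinants}\label{Loop}

In this section we exhibit $\det|_\LL$ as a generalized minor. For loop
algebras and the wedge representation we refer to \cite{Ka}, Chapters
6--8 and 14, and to \cite{PS}.

\subsection{Three affine algebras}
Let $V=\C^{2m}[x,x^{-1}]$, with basis $e_1,\ldots,e_m,e_1',\ldots,e_m'$
over $\C[x,x^{-1}]$. Put
$\omega_\pm=\left(\begin{smallmatrix}0&1_m\\ \pm1_m&0\end{smallmatrix}\right)$
and
\begin{align*}
\mathfrak l^\her&=\mathfrak{sl}_{2m}[x,x^{-1}],\\
\mathfrak l^\sym&=\{\xi\in\mathfrak l^\her\mid
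 \xi(x)^T\omega_-+\omega_-\,\xi(x)=0\},\\
\mathfrak l^\alt&=\{\xi\in\mathfrak l^\her\mid
 \xi(-x)^T\omega_++\omega_+\,\xi(x)=0\}.
\end{align*}
Adjoining a central element and a derivation, we obtain an affine
Kac--Moody algebra $\mathfrak g$. For $m\geq2$ its type is
$A^{(1)}_{2m-1}$, $C_m^{(1)}$ or $A^{(2)}_{2m-1}$ respectively. For $m=1$
its type is $A_1^{(1)}$ in all three cases.

We regard the real roots as affine functions on $E$. They are
$$\pm(k-y_i-y_j'),\qquad k-y_i+y_j\ \ (i\neq j),\qquad
k-y_i'+y_j'\ \ (i\neq j),$$
with $k\in\Z$, except that $\pm(k-2y_i)$ occurs in type $\alt$ only for
odd $k$. The Weyl group $W$ is generated by the orthogonal reflections in
their zero sets, which we call walls. It acts simply transitively on the
alcoves, and each closed alcove meets each orbit in one point.

The root space of $k-y_i-y_j'$ is spanned by an element that sends $e_j'$
to $x^ke_i$. Consider the matrices
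\begin{equation}\label{xi}
\xi(h)=\begin{pmatrix}0&b(x)\\0&0\end{pmatrix},\qquad
b_{ij}(x)=\sum_{k=1}^{d_i+d_j+1}h_{ijk}\,x^k.
\end{equation}
Such a matrix lies in $\mathfrak l^\sym$ if and only if $b^T=b$, and in
$\mathfrak l^\alt$ if and only if $b(-x)^T=-b(x)$. These are the
conditions defining $\LL^\sym$ and $\LL^\alt$. Thus (\ref{xi}) identifies
$\LL$ with the sum of the root spaces of the $\beta_a$, $a\in I$. This
sum is an abelian subalgebra.

\subsection{The Weyl group element}
Let $\mathcal A_0$ be the alcove containing the point with
$y_i=y_i'=(m+1-i)\varepsilon$, for small $\varepsilon>0$. We take it as
the fundamental alcove. By (\ref{bal}) we can choose numbers
$\theta_i\in(\frac12,1)$ such that the point with
$y_i=y_i'=d_i+\theta_i$ satisfies
\begin{equation}\label{strip}
0<y_i-y_j<1,\qquad 0<y_i'-y_j'<1\qquad(i<j).
\end{equation}
Let $\mathcal A_1$ be the alcove containing this point, and define
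$w\in W$ by $w\mathcal A_0=\mathcal A_1$.

\begin{lem}\label{w}
The element $w$ is graded, and $w(0)=\nu$. It has a reduced expression
whose roots $\beta_1,\ldots,\beta_M$ are the $\beta_a$ $(a\in I)$, listed
in an order that agrees with that of $I$ on linked pairs.
\end{lem}
\textit{Proof.} Both alcoves satisfy (\ref{strip}). The sum $y_i+y_j'$
lies between $0$ and $1$ at the first chosen point, and between
$d_i+d_j+1$ and $d_i+d_j+2$ at the second. So the walls separating the
alcoves are exactly the hyperplanes $\beta_a=0$ with $a\in I$. A general
segment from $\mathcal A_0$ to $\mathcal A_1$ crosses them one at a time,
and gives a reduced expression whose roots come in the order of crossing.

Let $a<b$ be linked. Then $\beta_b-\beta_a$ is a positive constant, or it
has the form $l+y_i-y_j$ or $l+y_i'-y_j'$, where either $l\geq1$, or
$l=0$ and $i<j$. By (\ref{strip}) it is positive along the whole segment.
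Hence $\beta_a$ vanishes before $\beta_b$.

Every $\beta_a$ takes the value $2$ on the element
$\mathrm{diag}(1_m,-1_m)$ of the Cartan subalgebra, so $w$ is graded.

The orbit $W(0)$ consists of all integer points of $E$. In type $\her$
these form the coroot lattice. In the other types the reflections
$y_i\mapsto k-y_i$ with $k$ odd already generate a transitive group. No
wall strictly separates $\nu$ from $\mathcal A_1$, so $\nu$ lies in the
closure of $\mathcal A_1$. The point $w(0)$ lies there too, and therefore
$w(0)=\nu$. $\square$

\subsection{The determinant}
For an integer point $y\in E$ put
$$V_y=\bigoplus_i x^{y_i}\C[x]\,e_i\ \oplus\ \bigoplus_j x^{-y_j'}\C[x]\,e_j'.$$
Let $|y\rangle$ be the wedge product of the monomial basis of $V_y$. It
is a vector in the semi-infinite wedge space of $V$, on which
$\mathfrak g$ acts integrably. The vector $|0\rangle$ is killed by
$\mathfrak{sl}_{2m}[x]$, which contains all positive root spaces. Hence
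it generates an integrable highest weight module. Let $\Lambda$ be its
weight.

A reflection $\sigma\in W$ is represented by a monomial matrix that maps
$V_y$ to $V_{\sigma(y)}$. For $\sigma_{(i,j,k)}$, for instance, this
matrix exchanges $e_j'$ and $x^ke_i$ up to sign. It follows that
$|u(0)\rangle$ is an extremal vector of weight $u\Lambda$ for every
$u\in W$. The weight of $|y\rangle$ determines $y$. So
\begin{equation}\label{orbit}
W\Lambda\longrightarrow W(0),\qquad u\Lambda\longmapsto u(0)
\end{equation}
is a $W$-equivariant bijection. In particular $w\Lambda\neq\Lambda$.

\begin{lem}\label{det}
Under the identification {\rm(\ref{xi})}, the minor $f_{w,\Lambda}$ is a
nonzero constant multiple of $\det|_\LL$.
\end{lem}
\textit{Proof.} The root vectors commute. So, by Lemma \ref{w}, we must
find the coefficient of $|0\rangle$ in $\exp(\xi(h))|\nu\rangle$. On $V$
we have $\exp(\xi(h))=1+\xi(h)$. The coefficient is the determinant of
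the map $V_\nu\to V_0$ obtained by applying $1+\xi(h)$ and deleting the
negative powers of $x$.

This map fixes $x^pe_i$ for $p>d_i$. For $q\geq0$ it sends $x^qe_j'$ to
itself plus a combination of vectors $x^pe_i$. The remaining basis
vectors of $V_\nu$ are the $x^{-q-1}e_j'$ with $0\leq q\leq d_j$. Their
images are combinations of the $x^pe_i$, and for $0\leq p\leq d_i$ the
coefficient of $x^pe_i$ is $h_{i,j,p+q+1}$. The determinant is therefore
$\pm\det(h_{i,j,p+q+1})$. The row signs in type $\alt$ affect only its
sign. $\square$

\section{Degree formulas}\label{Main}

\subsection{The maximum likelihood degree}

\begin{thm}\label{main}
Let $m\geq1$ and $n\geq0$, and let $\LL$ be $\LL^\her$, $\LL^\sym$ or
$\LL^\alt$. The maximum likelihood degree of $\LL$ is
$$\delta(m,n)=\#\{\text{admissible subsets of }I\}.$$
All projective degrees of the gradient map of $f=\det|_\LL$ are given by
{\rm(\ref{all})}, with $J$ running over the complete subsets of $I$.
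\end{thm}
\textit{Proof.} By Lemmas \ref{w} and \ref{det}, Theorem \ref{minor}
applies to $f$. The bijection (\ref{orbit}) sends $\Lambda$ to $0$ and
$w\Lambda$ to $\nu$. By Lemmas \ref{order} and \ref{w}, it identifies the
complete and the admissible subsets of Theorem \ref{minor} with those of
\S\ref{Adm}. Lemma \ref{ML} finishes the proof. $\square$

\bigskip
\textbf{Remark.} Condition (\ref{bal}) holds for all leading principal
submatrices of block Hankel matrices, and it is needed for (\ref{strip}).
The theorem makes no assertion about spaces defined by sequences with
$d_1-d_m\geq2$.

\subsection{Toeplitz models and analytic centers}
Let $P(x)$ be an $m\times m$ matrix polynomial with
$\deg P_{ij}\leq d_i+d_j$. A \textit{Gram matrix} of $P$ is a matrix $Z$
such that
$$P_{ij}(x)=\sum_{p,q}Z_{(i,p),(j,q)}\,x^{p+q}.$$
We take $Z$ real symmetric or Hermitian, according as the coefficients of
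$P$ are. The positive semidefinite Gram matrices form the Gram
spectrahedron of $P$.

Next let $A,B,C,D$ be real matrices of sizes $n\times n$, $n\times m$,
$m\times n$, $m\times m$, with $n\geq1$. The
\textit{Kalman--Yakubovich--Popov inequality} of this system requires
$$\mathcal W(X)=\begin{pmatrix}-A^TX-XA&C^T-XB\\ C-B^TX&D+D^T\end{pmatrix}$$
to be positive semidefinite, where $X$ is a symmetric matrix. In both
settings the analytic center is the point that maximizes $\log\det$.

\begin{cor}\label{appl}
{\rm(1)} The space of symmetric block Toeplitz matrices with $d+1$ block
rows and blocks of size $m$ has maximum likelihood degree
$\delta^\alt(m,md)$.

{\rm(2)} Let $P$ be a general real symmetric (resp.\ Hermitian) matrix
polynomial as above. On the space of its Gram matrices, $\log\det$ has
$\delta^\sym(m,n)$ (resp.\ $\delta^\her(m,n)$) complex critical points.

{\rm(3)} For general $A,B,C,D$, the function $\log\det\mathcal W(X)$ has
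$\delta^\alt(m,n)$ complex critical points.
\end{cor}
\textit{Proof.} (1) View a symmetric matrix as a bilinear form on
$\C^m$-valued forms of degree $d$ in $x_0,x_1$. It is block Toeplitz if
and only if
$\langle x_1g,x_1g'\rangle=\langle x_0g,x_0g'\rangle$ for all $g,g'$ of
degree $d-1$. After the substitution $x_1=u_0+u_1$, $x_0=u_0-u_1$, the
condition becomes
$\langle u_1g,u_0g'\rangle+\langle u_0g,u_1g'\rangle=0$. This defines
$\LL^\alt$, so the two spaces are congruent.

(2) The complexified space of Gram matrices is a general translate of
$\LL^\perp$. Apply Lemma \ref{ML}.

(3) Put $F_0=(1_n\ \ 0)$ and $F_1=(A\ \ B)$. The linear part of
$\mathcal W$ is $X\mapsto-(F_1^TXF_0+F_0^TXF_1)$; call its image
$\mathcal N$. For general $A$ the map $X\mapsto A^TX+XA$ is bijective.
Hence $\mathcal W$ is injective, and $\mathcal W(0)$ runs over a
complement of $\mathcal N$ as $C$ and $D$ vary. So the image of
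$\mathcal W$ is a general translate of $\mathcal N$. We have
$$\mathcal N^\perp=\{K=K^T\mid F_1KF_0^T+F_0KF_1^T=0\}.$$
The Kronecker form \cite{Ga} of a general pencil of size $n\times(n+m)$
consists of $m$ singular blocks, of sizes $d_i\times(d_i+1)$. After a
change of bases, the row $(i,p)$ of $F_0$ picks the coordinate $(i,p)$
and that of $F_1$ picks $(i,p+1)$, where $0\leq p<d_i$. The equations of
$\mathcal N^\perp$ become
$$K_{(i,p+1),(j,q)}+K_{(i,p),(j,q+1)}=0.$$
Thus $\mathcal N^\perp$ is congruent to $\LL^\alt$, and Lemma \ref{ML}
applies. $\square$

\section{On blocks of size one and two}\label{Small}

For small blocks the walks can be counted in closed form. The first
formula below recovers the result of \cite{MSUZ}.

\begin{prop}
We have
$$\delta^\her(1,n)=\delta^\sym(1,n)=\frac1{n+1}\binom{2n}{n},\qquad
\delta^\alt(1,n)=\binom{n}{\lfloor n/2\rfloor}.$$
\end{prop}
\textit{Proof.} At the triple $(1,1,k)$ record the number $r=|2y_1-k|$.
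It starts at $1$. The walk can end at $\nu=n+1$ only if $r=1$ at
$k=2n+1$, and then the last choice is forced. In types $\her$ and $\sym$
the two choices at each earlier triple lead to $r+1$ and $r-1$, and $r=0$
is forbidden. We obtain the Dyck paths of length $2n$. In type $\alt$ the
number $r$ is odd, and the choices lead to $r+2$ and $|r-2|$. These
sequences are the absolute values of the walks from $1$ to $\pm1$ with
$n$ steps $\pm2$. $\square$

\begin{prop}\label{two}
Let $SO_5$ act on $\C^5\oplus\C^3$, by the standard representation on the
first summand and trivially on the second. For $n\geq1$,
$$\delta^\sym(2,n)=\dim\bigl((\C^5\oplus\C^3)^{\otimes(n-1)}\bigr)^{SO_5}.$$
\end{prop}
\textit{Proof.} For $1\leq k\leq n$, the elements of $I$ between
$(1,2,k)$ and $(1,2,k+1)$ are $(2,2,k)$ and $(1,1,k+1)$. Call them the
$k$-th stage, and use there the coordinates
$$a=2y_1-k-1,\qquad b=2y_2-k.$$
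The stage requires $a,b\neq0$, and it allows us to choose their signs
freely. The next triple $(1,2,k+1)$ requires $a+b\neq1$. In the
coordinates for $k+1$, the point then becomes $(-b,-a)$ if we reflect,
and $(a-1,b-1)$ if we do not.

Let $\alpha>\beta\geq1$ be the absolute values of $a$ and $b$. They have
opposite parity, and the parity of $k$ tells which is which. The eight
choices between two stages consist of four that keep $(\alpha,\beta)$,
and of the four moves $(\alpha\pm1,\beta\pm1)$. A move with second entry
zero is forbidden. The condition $a+b\neq1$ matters only when
$\alpha=\beta+1$. It then removes the move to $(\alpha-1,\beta+1)$ and
one of the four stationary choices.

Write weights of $SO_5$ in the coordinates of type $C_2$. Then
$\rho=(2,1)$, and the weights of $\C^5\oplus\C^3$ are $(\pm1,\pm1)$ and
four copies of zero. By the Brauer--Klimyk rule, the transitions above
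are exactly those for tensoring the irreducible representation of highest
weight $(\alpha,\beta)-\rho$ with $\C^5\oplus\C^3$.

It remains to examine the two ends. Reflecting at $(1,1,1)$ violates the
condition at $(1,2,1)$. Reflecting at $(1,2,1)$ gives $a=0$ at the first
stage. So the first stage is entered with $(a,b)=(-2,-1)$, in one way.
After $(1,2,n+1)$ a single triple remains. In the coordinates for
$k=n+1$, the point $\nu$ is $(0,1)$ for even $n$ and $(1,0)$ for odd $n$,
and the last reflection changes the sign of the nonzero entry. Hence the
$n$-th stage must be left with $(a,b)=(1,2)$ or $(2,1)$ respectively, and
the rest of the walk is forced. The admissible subsets therefore
correspond to the sequences of $n-1$ transitions from $\rho$ to $\rho$.
$\square$

\bigskip
For $n=1,\ldots,7$ we obtain
$$\delta^\sym(2,n)=1,\ 3,\ 10,\ 36,\ 138,\ 559,\ 2382.$$
The second value can be seen directly. For $m=n=2$ the Gram matrices form
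a line, and the determinant is a quartic polynomial on it.

\section{Appendix}\label{App}

Theorem \ref{main} gives the bound $\delta\leq2^M$, where $M=\dim\LL$. We
show that the base $2$ cannot be lowered for any block size.

\begin{prop}
Fix $m$ and one of the three types. Then
$$\limsup_{d\to\infty}\ \delta(m,md)^{1/M}=2.$$
\end{prop}
\textit{Proof.} We first construct many closed loops, and then a walk
into which they can be inserted.

Let $\tau$ be the translation of $E$ by $(1,\ldots,1)$. Then
$\sigma_{(i,j,k+2)}=\tau\,\sigma_{(i,j,k)}\,\tau^{-1}$. Call the triples
with $k\in\{2l+1,2l+2\}$ the $l$-th period. All periods have the same
number $L$ of elements, and $M=Ld+O(1)$. During the $l$-th period we
follow the point $\tau^{-l}y$ instead of $y$. In this moving frame each
choice of a subset of a period acts by one of finitely many elements of
the crystallographic group generated by $W$ and $\tau$. The hyperplanes
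to be avoided are the same in every period.

The linear parts of these elements generate a finite group, which
contains the linear parts of all the $\sigma_a$. So it contains an
element $g_0$ with no nonzero fixed vector and with $g_0^{2m}=1$: a
$2m$-cycle in type $\her$, and $-1$ otherwise. Every element of the
finite group is the linear part for some choice in at most $K_0$ periods,
where $K_0$ is a constant.

The $2^{LK}$ choices in $K$ consecutive periods produce $O(K^{2m})$
isometries, since each of them moves the origin by $O(K)$. Hence one
isometry arises from at least $2^{LK-O(\log K)}$ choices. Follow these by
a fixed choice in at most $K_0$ periods that makes the linear part equal
to $g_0$. The resulting isometry has a fixed point, so its $2m$-th power
is the identity. We obtain at least $2^{2mLK-O(\log K)}$ choices that act
trivially, all of one length, which is at most $2m(K+K_0)$ periods. Call
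them loops.

Define the depth of a point as the least absolute value taken there by
the linear part of a root. It changes by a bounded amount in each period.
So, for fixed $K$, every loop that starts at a sufficiently deep point
avoids the forbidden hyperplanes. Suppose that some admissible walk is at
such a point at the beginning of a period. We may insert any number of
loops there, which increases $d$ by their total length. This gives
$$\limsup_{d\to\infty}\frac{\log_2\delta(m,md)}{M}\ \geq\
\frac{LK-O(\log K)}{L(K+K_0)},$$
and the right side tends to $1$ as $K\to\infty$.

It remains to find admissible walks through arbitrarily deep points.
Choose even integers $c_1>\cdots>c_m>0$, an odd integer $k_0>2c_1$, and
an odd integer $N>2k_0$. Put $d=N-1$. For $k\leq N$, let $J$ consist of
the triples of $I$ of the forms
$$(i,m+1-i,k_0),\qquad(i,i,k_0+c_i),\qquad(i,m+1-i,N).$$
The walk stays at $0$ until $k=k_0$, where all coordinates become $k_0$.
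At a triple $(i,j,k_0)$, the coordinates $y_i$ and $y_j'$ have either
both changed or both not, according as $i+j>m+1$ or not. So
$y_i+y_j'\neq k_0$. The same argument will apply at $k=N$.

For $k_0<k<N$, the coordinates $y_i$ and $y_i'$ drop to $c_i$ at
$k=k_0+c_i$. If neither of $y_i,y_j'$ has dropped, their sum exceeds $k$.
If both have, it is less than $k$. If only the one with index $i$ has
dropped, their sum is $k_0+c_i$. This can equal $k$ only at a triple that
follows $(i,i,k)$, is linked to it, and has the same $k$. Its other index
$j$ then exceeds $i$, so $c_j<c_i$ and that coordinate has dropped
already. Hence no condition is violated for $k\leq N$.

Consider the involution of $E$ given by $y_i\mapsto N-y'_{m+1-i}$ and
$y_j'\mapsto N-y_{m+1-j}$. It exchanges $0$ and $\nu$. It also exchanges
the positions of our walk before and after the triples with $k=N$. On the
walls it induces the involution
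$$(i,j,k)\longmapsto(m+1-j,\ m+1-i,\ 2N-k)$$
of $I$, which reverses the order of linked pairs. Extend $J$ so that it
is stable under this involution. By Lemma \ref{order}, $J$ is admissible.

At the beginning of the period with $2l+1=N$, the coordinates of this
walk in the moving frame are $c_i-(N-1)/2$. This point is as deep as we
wish if the differences $c_i-c_{i+1}$ are large and $N$ is larger still.
$\square$

\end{document}
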